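\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\og}{\overline{g}}
\newcommand{\ug}{\underline{g}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Time-consistent reserving rules: a universal Thiele equation and comparison theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

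\begin{document}
\maketitle

\begin{abstract}
Worst-case calculations, risk loadings, and reserve-dependent payments make the prospective reserve nonlinear in the liability. This paper determines which reserves of this kind obey a Thiele equation. On the canonical space of a finite-state jump process, a way of reserving is monotone, cash additive, time consistent, and continuous under bounded point-wise convergence if and only if it is given by the unique solution of a nonlinear stochastic Thiele equation that holds on every path. No probability measure, transition rate, convexity, or Lipschitz-type domination is presupposed. The time scale, the reset points, and a dominating probability model are all constructed from the reserves. In general the equation must be read as an inclusion, but under strict monotonicity its generator is continuous. One reserving rule is on the safe side of another for all contracts exactly when their generators are ordered.
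\end{abstract}

\section{Introduction}

Thiele's equation splits the change of a prospective reserve into payments and a charge for risk, namely the sum at risk times the transition rate. Comparing such charges is the classical route to safe-side statements \cite{Lidstone,Hoem}. The scope of the equation includes general Markov models \cite{MS} and models with arbitrary dependence on the past \cite{Norberg}. Our point of departure is \cite{CF}. There the reserve is constructed on every path of a canonical space, the cumulative rates may have atoms and poles, and comparison theorems are obtained for non-equivalent actuarial bases.

Many reserves are not linear in the liability. Examples are worst-case reserves \cite{Christiansen,DH}, reserves with iterated risk loadings \cite{PS}, and reserves of contracts whose payments depend on the reserve \cite{CD}. In each case, one starts from a probabilistic model and derives a modified Thiele equation under assumptions suited to that case. This leaves two basic questions. Which ways of reserving obey a Thiele equation at all? And is a larger charge for risk the only way to be on the safe side?

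We answer both questions. A \emph{reserving rule} assigns a value to every bounded liability, at every time and on every path, subject to the four requirements of Definition~\ref{def:rule}. Theorem~\ref{thm:main} shows that each rule has a clock $A$ and a generator $g$ such that the discounted state-wise reserves $(V^i)$ of a contract with sojourn payments $B^i$ and transition payments $b^{ij}$ are the unique solution of
\begin{align}\label{eq:intro}
0=V^i(\d t)+B^i(\d t)+g\Big(t,\big(b^{ij}(t)+V^j(t)-V^i(t)\big)_{j\neq i}\Big)A(\d t),\qquad V^i(T)=0.
\end{align}
The equation holds on every path, while in state $i$ and away from reset points. The function $g(t,\cdot)$ is non-decreasing. If it has jumps, these must be filled in, and~\eqref{eq:intro} becomes an inclusion. This cannot be avoided in general, but it does not occur for strictly monotone rules. Conversely, every equation of this type has a solution, and it defines a reserving rule as soon as solutions are unique. Theorem~\ref{thm:criterion} gives a criterion for uniqueness without any Lipschitz condition. For linear $g$ it reduces to the non-explosion condition of \cite{CF}. Theorem~\ref{thm:comparison} shows that two rules are ordered if and only if their generators are. It also turns out that every rule is dominated by a single canonical probability model, which is false for valuations at a single date.

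The closest earlier results concern filtration-consistent nonlinear expectations. In \cite{CHMP}, such an expectation on Wiener space is represented by a backward stochastic differential equation, provided that it is dominated by one with a Lipschitz driver. This was extended to jumps in \cite{Royer} and to general probability spaces in \cite{Cohen}, and the domination was relaxed to a quadratic form in \cite{HMPY}. All these results presuppose a reference measure and a dominating equation. Domination has been avoided in discrete time \cite{CE} and under convexity, see \cite{DPR} for Brownian filtrations and \cite{Nendel} for time-homogeneous Markov chains. We are not aware of a representation for path-dependent jump processes in continuous time that assumes neither domination nor convexity. Our setting has its own limits. Liabilities are bounded, and rules are defined on every path, as in \cite{CF}, rather than almost surely. Optimal surrender at a freely chosen time is excluded by the continuity requirement.

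Several tools are borrowed. The reduction to deterministic equations between jumps follows \cite{Jacobsen,CFJ} and is also used in \cite{DH}. In the linear Markov case, the passage from a flow to its cumulative rates is part of the theory of product integration \cite{GJ}. Filling in the jumps of $g$ goes back to \cite{Filippov}, and converse comparison theorems for Lipschitz drivers are found in \cite{BCHMP}. The main new step is Lemma~\ref{lem:key}, by which time consistency itself supplies the missing domination: the reserve of a death-type benefit of size $2k$ controls the local variation of all reserves whose sums at risk are at most $k$.

Section~\ref{sec:rules} introduces reserving rules, and Section~\ref{sec:generators} studies the nonlinear equation for a given generator. In Section~\ref{sec:clock} we extract a generator from a rule. Section~\ref{sec:thiele} contains the characterization, and Section~\ref{sec:comparison} the comparison theorems.

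\section{Canonical space and reserving rules}\label{sec:rules}

Let $\cZ$ be a set of $d\geq2$ states and $T\in(0,\infty)$. Let $\Omega$ consist of the right-continuous paths $\omega:[0,T]\to\cZ$ with finitely many jumps. We write $Z$ for the coordinate process, $\cF_t:=\sigma(Z(u):u\leq t)$, and $\tau_k$ for the $k$th jump time, which is $\infty$ if there are fewer than $k$ jumps. The set of paths that agree with $\omega$ on $[0,t]$ is $[\omega]_t$. The space of bounded $\cF_T$-measurable functions is $\B$, with supremum norm $\|\cdot\|$. An element of $\B$ is the total discounted \textbf{liability} of a contract. Points of the form $lT2^{-m}$ are called dyadic. Vectors are ordered coordinate-wise, $|r|$ is the maximum norm, and a scalar is identified with the corresponding constant vector.

Every path $h\in\Omega$ also serves as a \textbf{history}. It has $n=n(h)$ jumps, the last one at time $s=s(h)$, and it ends in state $i=i(h)$. We set $s=0$ if $n=0$. For $u\in(s,T]$ and $j\neq i$, the path $h^{u,j}$ arises from $h$ by adding a jump to $j$ at time $u$. \textbf{Along $h$}, an adapted and jointly measurable process $Y$ is described by
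\begin{align}\label{eq:along}
y(u):=Y(u)(h),\quad u\in[s,T],\qquad x^j(u):=Y(u)(h^{u,j}),\quad u\in(s,T],\ j\neq i.
\end{align}
These are the state-wise values of \cite{CF}. We call $x=(x^j)_{j\neq i}$ the \textbf{post-jump values} and $x-y$ the \textbf{sums at risk}. Since $Y(t)(\omega)=Y(t)(h)$ when $h$ is $\omega$ stopped at $t$, specifying $y$ along all histories specifies $Y$.

\begin{definition}\label{def:rule}
A \emph{reserving rule} is a family of maps $\cE_t:\B\to\B$, $t\in[0,T]$, with $\cF_t$-measurable values and the following properties.
\begin{itemize}
\item[(R1)] If $X\leq X'$ on $[\omega]_t$, then $\cE_t[X](\omega)\leq\cE_t[X'](\omega)$.
\item[(R2)] $\cE_t[0]=0$ and $\cE_t[X+c]=\cE_t[X]+c$ for $c\in\R$.
\item[(R3)] $\cE_t[\cE_u[X]]=\cE_t[X]$ for $t\leq u$.
\item[(R4)] If $X_l\to X$ boundedly and point-wise, then $\cE_t[X_l]\to\cE_t[X]$ point-wise.
\end{itemize}
The rule is \emph{sensitive} if $\cE_t[X+\varepsilon\one_{\{h\}}](h)>\cE_t[X](h)$ for all $X\in\B$, $\varepsilon>0$, $h\in\Omega$, and $t\geq s(h)$.
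\end{definition}

Property (R1) is monotonicity, together with the requirement that scenarios already ruled out do not matter. Properties (R2) and (R3) are cash additivity and time consistency, and (R4) takes the place of countable additivity. Sensitivity is a form of strict monotonicity: remaining in the current state is never disregarded. By (R1) and (R2), each $\cE_t$ is a contraction for $\|\cdot\|$ and leaves $\cF_t$-measurable liabilities unchanged. The conditional expectations of the canonical models in \cite{CF} are linear reserving rules.

Fix a rule and a history $h$, and put $\tau:=\tau_{n+1}$. For $s\leq a\leq b\leq T$, a bounded Borel function $x=(x^j)_{j\neq i}$ on $(s,T]$, and $c\in\R$, define
\begin{align}\label{eq:Phi}
\Phi_{a,b}(x,c):=\cE_a\big[x^{Z(\tau)}(\tau)\one_{\{\tau\leq b\}}+c\,\one_{\{\tau>b\}}\big](h),
\end{align}
where the liability is set to zero outside $[h]_s$. For $a<b$, define $\Phi_{a,b-}$ in the same way with $\{\tau<b\}$ and $\{\tau\geq b\}$. By (R1), these functionals are non-decreasing in $(x,c)$ and involve $x$ only on $(a,b]$ and $(a,b)$, respectively. By (R1)--(R3),
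\begin{align}\label{eq:flow}
\Phi_{a,b}(x,c)=c+\Phi_{a,b}(x-c,0),\qquad \Phi_{a,q}(x,c)=\Phi_{a,b}\big(x,\Phi_{b,q}(x,c)\big),\quad a\leq b\leq q,
\end{align}
and $q$ may be replaced by $q-$ if $b<q$. By (R4), they are continuous under bounded point-wise convergence of $x$, and
\begin{align}\label{eq:limits}
\lim_{b\downarrow a}\Phi_{a,b}(x,c)=c,\qquad \lim_{b\uparrow p}\Phi_{a,b}(x,c)=\Phi_{a,p-}(x,c).
\end{align}
Both $\Phi_{a,b}(x,c)$ and $\Phi_{a,b-}(x,c)$ are of the form $\Phi_{a,T}(\tilde x,c)$, where $\tilde x$ is $x$ continued by the constant $c$.

\begin{proposition}\label{prop:paths}
For $X\in\B$, every path of $Y(t):=\cE_t[X]$ is right-continuous. Along every history,
\begin{align}\label{eq:onestep}
y(t)=\Phi_{t,T}(x,X(h)),\qquad t\in[s,T].
\end{align}
\end{proposition}
\begin{proof}
Let $s\leq t<u$. On $[h]_t$ we have $|Y(u)-y(u)|\leq2\|X\|\one_{\{\tau\leq u\}}$. By (R1)--(R3), $y(t)-y(u)$ therefore lies between the two numbers $\Phi_{t,u}(\pm2\|X\|,0)$, which vanish as $u\downarrow t$. Hence $Y$ is right-continuous, and thus jointly measurable.

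Let $\sigma$ be a stopping time with values $t\leq t_1<\dots<t_m$. Distinguishing the events $\{\sigma\leq t_l\}$ and $\{\sigma>t_l\}$, we get $\cE_{t_l}[Y(\sigma\wedge t_{l+1})]=Y(\sigma\wedge t_l)$ from (R1)--(R3). Thus $\cE_t[Y(\sigma)]=Y(t)$. Approximate $(\tau\wedge T)\vee t$ from above by stopping times with finitely many dyadic values. Right-continuity and (R4) give $\cE_t[Y((\tau\wedge T)\vee t)]=Y(t)$. Evaluated at $h$, this is~\eqref{eq:onestep}.
\end{proof}

In particular, $t\mapsto\Phi_{t,T}(x,c)$ is right-continuous. It is the value along $h$ of the liability in~\eqref{eq:Phi} with $b=T$, and the post-jump values of that liability are $x$.

\section{Generators and their solutions}\label{sec:generators}

In this section the equation is given, and we ask when it has exactly one solution.

\begin{definition}\label{def:generator}
A \emph{generator} $(A,g)$ assigns to each history a finite measure $A=A^h$ on $(s,T]$, the \emph{clock}, and a function $g=g^h:(s,T]\times\R^{\cZ\setminus\{i\}}\to\R$. We require that $A^h$ is a kernel in $h$, that $g^h(u,r)$ is jointly measurable in $(h,u,r)$, and that the following holds along every $h$.
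\begin{itemize}
\item[(G1)] $g(u,\cdot)$ is non-decreasing and $g(u,0)=0$.
\item[(G2)] $A(\{u\})\big(g(u,r+c)-g(u,r)\big)\leq c$ for all scalars $c>0$.
\item[(G3)] For every $a\in[s,T)$, there is $b>a$ such that $(a,b]$ is regular.
\end{itemize}
Here $(a,b]$ is \emph{regular} if $\int_{(a,b]}|g(u,k)|\,A(\d u)<\infty$ for every integer $k$.
\end{definition}

If $g(u,r)=\sum_j\lambda^j(u)r^j$, then $\Lambda^{ij}(\d u)=\lambda^j(u)A(\d u)$ are transition rates. Condition (G1) says that they are non-negative, (G2) says that their atoms sum to at most one, and (G3) allows for poles. If $(a,T]$ is not regular, then by (G3) there is a point $p(a)>a$ such that $(a,b]$ is regular precisely for $b<p(a)$.

The envelopes
\begin{align*}
\og(u,r):=\inf_{\delta>0}g(u,r+\delta),\qquad \ug(u,r):=\sup_{\delta>0}g(u,r-\delta)
\end{align*}
are upper and lower semicontinuous in $r$, respectively. At atoms of $A$ they equal $g$, by (G2).

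\begin{definition}\label{def:solution}
Fix $h$ and a bounded Borel function $x$. A bounded right-continuous function $y$ is a \emph{solution for $x$} if, for all regular intervals $(a,b]$,
\begin{align}\label{eq:thiele}
\int_{(a,b]}\ug\big(u,x(u)-y(u)\big)A(\d u)\leq y(a)-y(b)\leq\int_{(a,b]}\og\big(u,x(u)-y(u)\big)A(\d u).
\end{align}
It is a \emph{subsolution} if the second inequality holds and a \emph{supersolution} if the first one holds. A bounded, adapted, jointly measurable process $Y$ is a solution (subsolution, supersolution) if, along every history, $y$ is one for the post-jump values of $Y$. The generator is \emph{well-posed} if for each $X\in\B$ there is exactly one solution with $Y(T)=X$.
\end{definition}

If $g(u,\cdot)$ is continuous, then~\eqref{eq:thiele} is the equation $y(\d u)=-g(u,x(u)-y(u))A(\d u)$. As in \cite{CF}, no matching condition is imposed across poles.

\begin{lemma}\label{lem:scalar}
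Fix $h$ and a regular interval $(a,b]$.
\begin{itemize}
\item[(i)] On $[a,b]$, let $y$ be a subsolution for $x$ and $y'$ a supersolution for $x'\geq x$. If $y(b)\leq y'(b)$, then $y(a)\leq y'(a)$.
\item[(ii)] On $[a,b]$, let $y_l$ be a subsolution for $x_l$ and a supersolution for $x_l'$. If $x_l\to x$, $x_l'\to x$, and $y_l\to y$ boundedly and point-wise, then $y$ is a solution for $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $D:=y-y'$, suppose that $D(a)>0$, and let $v:=\inf\{u>a:D(u)\leq0\}$. By right-continuity, $a<v\leq b$ and $D(v)\leq0$. On $(a,v)$ we have $\og(u,x-y)\leq\ug(u,x'-y')$, because $D>0$. Hence, by (G1) and (G2),
\begin{align*}
D(a)-D(v)\leq A(\{v\})\big(g(v,x'(v)-y(v))-g(v,x'(v)-y'(v))\big)\leq-D(v),
\end{align*}
which is a contradiction.

(ii) All integrands are bounded in absolute value by $g(u,k)-g(u,-k)$ for some $k$. Semicontinuity and Fatou's lemma give~\eqref{eq:thiele} for $y$ on every subinterval, and this implies right-continuity.
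\end{proof}

\begin{proposition}\label{prop:existence}
Let $(A,g)$ be a generator, $X\in\B$, and $N\geq\|X\|$. There is a solution $\overline Y$ with $\overline Y(T)=X$ and $|\overline Y|\leq N$ that dominates every subsolution $Y\leq N$ with $Y(T)\leq X$.
\end{proposition}
\begin{proof}
We first fix $h$, $|x|\leq N$, $|c|\leq N$, and a regular interval $(a,b]$. Truncate the coordinates of the second argument of $g$ at $\pm(2N+2)$. This preserves (G1) and (G2) and bounds $g$ by an integrable function. Then
\begin{align*}
G_l(u,z):=l\int_0^{1/l}g(u,x(u)-z+\theta)\,\d\theta
\end{align*}
is Lipschitz in $z\in\R$ with an $A$-integrable constant $L_l(u)$. Picard iteration gives a function $y_l$ with $y_l(t)=c+\int_{(t,b]}G_l(u,y_l(u))A(\d u)$. Atoms cause no difficulty, since the $m$-fold iterated integrals run over strictly ordered times and are bounded by $(\int L_l\,\d A)^m/m!$. The function $y_l$ is a supersolution for $x$ and a subsolution for $x+1/l$. Lemma~\ref{lem:scalar}(i) yields $-N\leq y_l\leq N+1/l$ and $y_l\leq y_{l'}+1/l$ for all $l,l'$. So $y_l$ converges uniformly, and by Lemma~\ref{lem:scalar}(ii) the limit is a solution. It is bounded by $N$, so the truncation is inactive. This solution is unique by Lemma~\ref{lem:scalar}(i), and we denote its value at $t$ by $\psi_{t,b}(x,c)$.

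Next, for $t\in[s,T]$, put
\begin{align}\label{eq:Psi}
\Psi_t(x,c):=\begin{cases}\psi_{t,T}(x,c)&\text{if $(t,T]$ is regular},\\ \inf\{\psi_{t,q}(x,N):q\in(t,p(t))\text{ dyadic}\}&\text{otherwise}.\end{cases}
\end{align}
In the second case, $\psi_{t,q}(x,N)$ decreases as $q\uparrow p(t)$, and $p(\cdot)$ is constant on $[t,p(t))$. Lemma~\ref{lem:scalar} therefore shows that $\Psi(x,c)$ is a solution for $x$ on $[s,T]$. It also shows that $\Psi(x,c)$ dominates every subsolution $y\leq N$ for data $x'\leq x$ with $y(T)\leq c$. Moreover, $\Psi_t(x,c)$ is non-decreasing in $c$ and in the restriction of $x$ to $(t,T]$, and it is unaffected by changes of $x$ on $A$-null sets. The construction uses only integrals and countable limits, so it preserves joint measurability in $(h,t)$.

Finally, let $Y_0:=N$, and define $Y_{k+1}$ along each $h$ as $\Psi(x_k,X(h))$, where $x_k$ are the post-jump values of $Y_k$. The processes $Y_k$ decrease, and by induction they dominate the subsolutions in the statement. By Lemma~\ref{lem:scalar}(ii) and (G3), their limit $\overline Y$ is a solution.
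\end{proof}

The generator $-g(u,-r)$ gives the analogous statement for supersolutions. Thus well-posedness is only a matter of uniqueness, and every well-posed generator satisfies the \textbf{comparison principle}: the solution with terminal value $X$ dominates all subsolutions with $Y(T)\leq X$ and is dominated by all supersolutions with $Y(T)\geq X$.

For an explicit criterion, let $J$ be a set of transitions such that every cycle $i_0\neq i_1\neq\dots\neq i_l=i_0$ uses a transition from $J$. Let $e^h$ be the vector whose $j$th entry is one if $(i(h),j)\in J$ and zero otherwise.

\begin{theorem}\label{thm:criterion}
A generator is well-posed if the following two conditions hold for every $k\in\N$.
\begin{itemize}
\item[(a)] For $\delta>0$ there is a jointly measurable function $\rho^h_\delta(u)$ with
\begin{align*}
g^h(u,r+\delta e^h)-g^h(u,r)\leq\rho_\delta^h(u),\qquad|r|\leq k,
\end{align*}
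such that $\|\Gamma_\delta(T)\|\to0$ as $\delta\downarrow0$. Here $\Gamma_\delta(0):=0$ and $\Gamma_\delta(\d u):=\rho^h_\delta(u)A^h(\d u)$, where $h$ is the history strictly before $u$.
\item[(b)] If $(a,T]$ is not regular along $h$ and $\delta>0$, then there is a Borel function $\beta\geq0$ with $g(u,r+\delta)-g(u,r)\geq\beta(u)$ for $|r|\leq k$ and $\int_{(a,p(a))}\beta\,\d A=\infty$.
\end{itemize}
\end{theorem}

\begin{example}
For linear $g$, condition (b) is automatic, and (a) holds if the cumulative rates of the transitions in $J$ are bounded. This is Assumption~3.1(d) of \cite{CF}. For bounded cumulative rates, the theorem covers the worst-case generator $\sum_j\max\{\underline\lambda^jr^j,\overline\lambda^jr^j\}$, cf.\ \cite{Christiansen,DH}. For bounded intensities, it covers the exponential loading $\sum_j\lambda^j(e^{\alpha r^j}-1)/\alpha$. It also covers surrender into an absorbing state at a bounded intensity $\lambda$, with payment $V^i-\varphi(V^i)$ for any non-decreasing charge $\varphi$ with $\varphi(0)=0$. This contributes the term $-\lambda\varphi(-r^j)$. Since surrender need not belong to $J$, the charge may be discontinuous.
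\end{example}

\begin{example}[Necessity of the inclusion]\label{ex:sign}
Let $\cZ=\{1,2\}$ and let $A$ be Lebesgue measure. Take $g(u,r)=\operatorname{sign}r$ in state $1$ and $g=0$ in state $2$. This generator is well-posed, by the theorem with $J=\{(2,1)\}$. For $|\theta|\leq1$ and $X=\theta\max\{T-\tau_1,0\}$, the solution along the constant path in state $1$ is $y(u)=x(u)=\theta(T-u)$. Every drift in $[-1,1]$ thus occurs at sum at risk zero, and no single-valued generator describes these solutions. If instead $g=\operatorname{sign}r$ in both states, then all processes $\theta(T-t)$ are solutions for $X=0$. So condition (a) cannot simply be omitted.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Y$ and $Y'$ be solutions bounded by $N\in\N$ with $Y(T)=Y'(T)$. Apply (a) with $k=2N+1$ and small $\delta$. Let $N^J(t)$ count the transitions from $J$ up to time $t$, and put
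\begin{align*}
Y'':=Y'+\delta N^J+\|\Gamma_\delta(T)\|-\Gamma_\delta\geq Y'.
\end{align*}
Along each $h$, the functions $x''$ and $y''$ are bounded, and $x''-y''=x'-y'+\delta e^h$. Since $\ug(u,x''-y'')\leq\ug(u,x'-y')+\rho^h_\delta(u)$, the function $y''$ is a supersolution for $x''$.

Any $d$ consecutive jumps contain a cycle. Hence $y\leq y''$ along all histories with sufficiently many jumps. We proceed by backward induction on $n(h)$, so we may assume $x\leq x''$. Suppose that $D:=y-y''$ satisfies $D(a)=3\eta>0$. By Lemma~\ref{lem:scalar}(i), the interval $(a,T]$ is not regular and $D>0$ on $[a,p(a))$. By~\eqref{eq:thiele}, $D$ is then non-decreasing there. Thus, for $b<p(a)$,
\begin{align*}
D(b)-D(a)\geq\int_{(a,b]}\big(g(u,x-y+2\eta)-g(u,x-y+\eta)\big)A(\d u).
\end{align*}
By (b), the right-hand side tends to infinity as $b\uparrow p(a)$, but $D$ is bounded. So $Y\leq Y''$. Letting $\delta\downarrow0$ gives $Y\leq Y'$, and symmetry gives equality.
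\end{proof}

\section{The clock and the reset points of a rule}\label{sec:clock}

We now start from a reserving rule and construct a generator. Fix a history. For an interval $I=(a,b]$ or $I=(a,b)$ in $(s,T]$, write $\Phi_I$ for $\Phi_{a,b}$ or $\Phi_{a,b-}$, respectively. Put
\begin{align*}
m_{\pm k}(I):=\Phi_I(\pm k,0),\qquad M_k(I):=m_k(I)-m_{-k}(I),\qquad k\in\N.
\end{align*}
Thus $m_k(I)\in[0,k]$ is the value of a benefit $k$ that is due if a jump occurs in $I$. It increases with $I$. For the right endpoint this follows from (R1). For the left endpoint it follows from~\eqref{eq:flow}, since $\Phi_{a,b}(k,c)\geq c$ for $c\leq k$. In the same way, $-m_{-k}(I)\in[0,k]$ increases with $I$. By~\eqref{eq:flow},
\begin{align}\label{eq:increment}
|\Phi_I(x,c)-c|\leq M_k(I)\qquad\text{if }|x-c|\leq k\text{ on }I.
\end{align}

\begin{lemma}\label{lem:key}
Let $s\leq a<b\leq q\leq T$. If $M_{2k}((b,q])\leq k$, then
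\begin{align*}
M_k((a,b])\leq M_{2k}((a,q])-M_{2k}((b,q]).
\end{align*}
For $b<q$, the same holds with $(a,q)$ and $(b,q)$ in place of $(a,q]$ and $(b,q]$.
\end{lemma}
\begin{proof}
Put $c:=m_{2k}((b,q])\in[0,k]$. By~\eqref{eq:flow},
\begin{align*}
m_{2k}((a,q])-c=\Phi_{a,b}(2k-c,0)\geq m_k((a,b]).
\end{align*}
Add the corresponding inequality for negative benefits. The open intervals are treated identically.
\end{proof}

\begin{definition}
A time $p\in(s,T]$ is a \emph{reset point} of the rule along $h$ if $\lim_{a\uparrow p}M_k((a,p))>0$ for some $k\in\N$.
\end{definition}

At such a point, the rule ignores the scenario of not having jumped before $p$, whatever the contract.

\begin{lemma}\label{lem:reset}
If $p$ is a reset point and $a<p$, then $\Phi_{a,p-}(x,c)$ does not depend on $c$ and equals $\Phi_{a,T}(x,c)$. In particular, $m_{\pm1}((a,p))=\pm1$. For every $a\in[s,T)$, some interval $(a,b]$ with $b>a$ contains no reset point.
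\end{lemma}
\begin{proof}
Suppose that $m_k((b,p))\geq\delta>0$ for all $b<p$; the case of $m_{-k}$ is symmetric. Let $x_b$ equal $x$ on $(a,b]$ and $c+k$ on $(b,p)$. By~\eqref{eq:flow},
\begin{align*}
\Phi_{a,p-}(x_b,c)=\Phi_{a,b}\big(x,c+m_k((b,p))\big)\geq\Phi_{a,b}(x,c+\delta).
\end{align*}
As $b\uparrow p$, we have $x_b\to x$ point-wise on $(a,p)$. Hence $\Phi_{a,p-}(x,c)\geq\Phi_{a,p-}(x,c+\delta)$ for every $c$, and the non-decreasing function $\Phi_{a,p-}(x,\cdot)$ is constant. If $N$ bounds $x$ and $c$, then $\Phi_{a,T}(x,c)$ lies between the values $\Phi_{a,p-}(x,\pm N)$, so it equals this constant. Also $m_{\pm1}((a,p))=\Phi_{a,p-}(\pm1,\pm1)=\pm1$. The last claim follows because $m_1((a,b])\to0$ as $b\downarrow a$.
\end{proof}

Consequently, an interval $(a,b]$ that contains reset points contains a first one.

Choose weights $w_{k,q}>0$ with sum one, indexed by $k\in\N$ and dyadic $q\in(0,T]$. The functions $t\mapsto M_{2k}((t,q])$, set to zero for $t\geq q$, are non-increasing, right-continuous, and bounded by $4k$. We may therefore define a measure $A$ of mass at most $2^{-n-1}$ by
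\begin{align}\label{eq:clock}
A((t,T]):=2^{-n-1}\sum_{k,q}\frac{w_{k,q}}{4k}M_{2k}((t,q]),\qquad t\in[s,T].
\end{align}
Let $I_m(u)$ be the interval $((l-1)T2^{-m},lT2^{-m}]$ that contains $u$. With $0/0:=0$, define
\begin{align}\label{eq:g}
g(u,r):=\limsup_{m\to\infty}\frac{\Phi_{I_m(u)}(r,0)}{A(I_m(u))},\qquad u\in(s,T].
\end{align}

\begin{proposition}\label{prop:generator}
The pair $(A,g)$ is a generator. Along each history, an interval $(a,b]$ is regular if and only if it contains no reset point. For all bounded Borel $x$ and all $c$, the function $t\mapsto\Phi_{t,T}(x,c)$ is a solution for $x$.
\end{proposition}
\begin{proof}
\emph{Step 1: local domination.} For fixed $k$, consider the countably many intervals
\begin{align*}
B_{k,q}:=\{b\in(s,q]:M_{2k}((b,q])\leq k\},\qquad q>s\text{ dyadic}.
\end{align*}
They cover $(s,T]$, by~\eqref{eq:limits}. Lemma~\ref{lem:key} provides constants $K_{k,q}<\infty$ with
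\begin{align}\label{eq:dom}
M_k((a,b])\leq K_{k,q}\,A((a,b]),\qquad s\leq a<b,\ b\in B_{k,q}.
\end{align}
If $u\in B_{k,q}$, then the right endpoint of $I_m(u)$ lies in $B_{k,q}$ for large $m$. So $g$ is finite. Condition (G1) is clear. At an atom $u$ we have $A(\{u\})g(u,r)=\limsup_m\Phi_{I_m(u)}(r,0)$, so (G2) follows from $\Phi_I(r+c,0)\leq\Phi_I(r,0)+c$.

For fixed $a,b,r$, the value $\Phi_{a,b}(r,0)$ is obtained by evaluating at $h$ the $\cE_a$-value of a single liability, namely the one that pays $r^j$ if the first jump after $a$ occurs in $(a,b]$ and leads to $j$. It is therefore measurable in $h$, and it is continuous in $r$. This gives the required measurability of $A$ and $g$.

\emph{Step 2: integrability.} Let $(a,b]$ contain no reset point, and fix $k$. Every point of $(a,b]$ has an open interval immediately to its left on which $M_{2k}\leq k$. By~\eqref{eq:limits}, every point of $[a,b)$ has such an interval immediately to its right. By compactness, there are points $a=t_0<\dots<t_L=b$ with $M_{2k}((t_{l-1},t_l))\leq k$ for all $l$. On the piece $(t_{l-1},t_l)$, define a finite measure by $\nu((t,t']):=M_{2k}((t,t_l))-M_{2k}((t',t_l))$. By Lemma~\ref{lem:key},
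\begin{align}\label{eq:nu}
M_k((t,t'])\leq\nu((t,t']),\qquad t_{l-1}\leq t<t'<t_l.
\end{align}
By martingale convergence, $\nu(I_m(u))/A(I_m(u))$ converges for $A$-almost all $u$ in the piece to an $A$-integrable function. This function bounds $|g(u,\pm k)|$. The finitely many points $t_l$ contribute a finite amount to the integral. So $(a,b]$ is regular, and (G3) follows from Lemma~\ref{lem:reset}.

\emph{Step 3: absolute continuity.} Let $y(t):=\Phi_{t,T}(x,c)$, and choose $k\geq2\max\{\sup|x|,|c|\}$. By~\eqref{eq:flow} and~\eqref{eq:increment}, $|y(t)-y(t')|\leq M_k((t,t'])$ for $t<t'$. By~\eqref{eq:nu}, $y$ has finite variation on $[a,b]$. Hence $\mu((t,t']):=y(t)-y(t')$ defines a finite signed measure on $(a,b]$. By~\eqref{eq:dom}, we have $|\mu|\leq K_{k,q}A$ on $B_{k,q}\cap(a,b]$. This includes a possible left endpoint $t'$ of $B_{k,q}$, as one sees by letting $t\uparrow t'$. Thus $\mu$ has a density $\gamma$ with respect to $A$.

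\emph{Step 4: the inclusion.} By Lemma~\ref{lem:reset}, we may enlarge $b$ and assume it to be dyadic. Suppose first that $x$ is constant on the dyadic intervals of some generation. Write $I_m(u)=(a_m,b_m]$. For large $m$,
\begin{align*}
\mu(I_m(u))=y(a_m)-y(b_m)=\Phi_{I_m(u)}\big(x(u)-y(b_m),0\big),
\end{align*}
and $y(b_m)\to y(u)$ by right-continuity. So for every $\delta>0$ and large $m$, this number lies between the values $\Phi_{I_m(u)}(x(u)-y(u)\pm\delta,0)$. Divide by $A(I_m(u))$ and use martingale convergence. For $A$-almost all $u\in(a,b]$ and all $\delta>0$, we obtain
\begin{align*}
g(u,x(u)-y(u)-\delta)\leq\gamma(u)\leq g(u,x(u)-y(u)+\delta).
\end{align*}
Thus $y$ is a solution on $[a,b]$. By (R4) and Lemma~\ref{lem:scalar}(ii), the class of functions $x$ for which this holds is closed under bounded point-wise limits. It contains the dyadic step functions, and hence all bounded Borel functions.

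\emph{Step 5: reset points are poles.} Let $p$ be the first reset point after $a$, and let $a\leq t<b<p$. Applying~\eqref{eq:thiele} to $\Phi_{\cdot,b}(\pm1,0)$ gives
\begin{align*}
m_1((t,b])\leq\int_{(t,b]}\og(u,1)A(\d u),\qquad m_{-1}((t,b])\geq\int_{(t,b]}\ug(u,-1)A(\d u).
\end{align*}
As $b\uparrow p$, the left-hand sides tend to $\pm1$, by Lemma~\ref{lem:reset}. Since this holds for $t$ arbitrarily close to $p$,
\begin{align}\label{eq:pole}
\int_{(t,p)}\og(u,1)A(\d u)=\infty,\qquad\int_{(t,p)}\ug(u,-1)A(\d u)=-\infty,\qquad a\leq t<p.
\end{align}
So regular intervals contain no reset points, and Step 4 applies to all of them.
\end{proof}

\section{The universal Thiele equation}\label{sec:thiele}

The two preceding sections combine into the main result.

\begin{theorem}[Universal Thiele equation]\label{thm:main}
For a family of maps $\cE_t:\B\to\B$, $t\in[0,T]$, statements (i) and (ii) are equivalent.
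\begin{itemize}
\item[(i)] $\cE$ is a reserving rule.
\item[(ii)] There is a well-posed generator $(A,g)$ such that, for every $X\in\B$, the process $t\mapsto\cE_t[X]$ is the solution of~\eqref{eq:thiele} with terminal value $X$.
\end{itemize}
One may take the generator~\eqref{eq:clock}--\eqref{eq:g}. For any generator as in (ii), the regular intervals are exactly those without reset points, and~\eqref{eq:pole} holds. If the rule is sensitive, then there are no reset points, and along every history $g(u,\cdot)$ is continuous for $A$-almost all $u$. In that case~\eqref{eq:thiele} is an equation on all of $(s,T]$.
\end{theorem}

\begin{remark}[Cash flows]
Let $C$ be a discounted cumulative cash flow, that is, a bounded, adapted, right-continuous process of finite variation. Its reserve is $V(t):=\cE_t[C(T)-C(t)]=\cE_t[C(T)]-C(t)$. Along $h$, put
\begin{align*}
V^i(t)&:=V(t)(h),& V^j(t)&:=V(t)(h^{t,j}),\\
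B^i(t)&:=C(t)(h),& b^{ij}(t)&:=C(t)(h^{t,j})-C(t)(h).
\end{align*}
Then $y=V^i+B^i$ and $x^j-y=b^{ij}+V^j-V^i$, so that~\eqref{eq:thiele} is~\eqref{eq:intro}. For linear $g$ this is the discounted form of the equation in Theorem~7.2 of \cite{CF}.
\end{remark}

\begin{example}[Markov rules]
Call a rule Markov if $\cE_t[X]$ is a function of $Z(t)$ whenever $X$ is $\sigma(Z(u):u\geq t)$-measurable. Then $\Phi$ depends on $h$ only through $i(h)$. The generator $(A^i,g^i)$ of the constant path in state $i$ can therefore be used along all histories ending in $i$. If the rule is sensitive, the values $v^i(t)$ of a liability $f(Z(T))$ solve the finite system
\begin{align*}
v^i(\d t)=-g^i\big(t,(v^j(t)-v^i(t))_{j\neq i}\big)A^i(\d t),\qquad v^i(T)=f(i).
\end{align*}
Conversely, every generator $(A^i,g^i)_{i\in\cZ}$ that is continuous in $r$ and regular on $(0,T]$ is well-posed, by Theorem~\ref{thm:criterion} and dominated convergence. This is a counterpart of the result of \cite{Nendel} without convexity or time homogeneity.
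\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and take the generator of Proposition~\ref{prop:generator}. By that proposition and~\eqref{eq:onestep}, $\cE[X]$ is a solution with terminal value $X$. Let $Y$ be any solution with $Y(T)=X$ and $|Y|\leq N$. We claim that, along every history,
\begin{align}\label{eq:claim}
y(a)=\Phi_{a,T}(x,y(T)),\qquad a\in[s,T].
\end{align}
By Lemma~\ref{lem:scalar}(i), $y(a)=\Phi_{a,b}(x,y(b))$ whenever $(a,b]$ is regular. This proves the claim if $(a,T]$ is regular. Otherwise, let $p$ be the first reset point after $a$. For $b\in(a,p)$, the number $y(a)$ lies between the values $\Phi_{a,b}(x,\pm N)$. By~\eqref{eq:limits} and Lemma~\ref{lem:reset}, both tend to $\Phi_{a,T}(x,y(T))$ as $b\uparrow p$. So~\eqref{eq:claim} holds.

Now put $U_k(t):=\cE_t[Y(\tau_k\wedge T)]$. If $n(h)=k$, then $U_k$ and $Y$ agree at $(s(h),h)$, by (R1) and (R2). Backward induction on $n(h)$, using~\eqref{eq:onestep} for $U_k$ and~\eqref{eq:claim} for $Y$, shows that they agree along every history with $n(h)<k$. Every path has finitely many jumps, so $Y(\tau_k\wedge T)\to X$ boundedly and point-wise. By (R4), $Y=\cE[X]$. This proves (ii).

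Assume (ii). Then $\cE[X]$ is the limit of the iterates $Y_k$ from Proposition~\ref{prop:existence}, for any $N\geq\|X\|$. By induction, $Y_k(t)(\omega)$ is a non-decreasing function of the restriction of $X$ to $[\omega]_t$. This gives (R1). Property (R2) follows from uniqueness. If $Y$ is a solution, then so is $Y(\cdot\wedge u)$, because its sums at risk vanish after $u$. Its terminal value is $Y(u)$, which gives (R3). If $X_l\to X$ boundedly and point-wise, then the solutions for $\sup_{k\geq l}X_k$ and $\inf_{k\geq l}X_k$ are monotone in $l$. By Lemma~\ref{lem:scalar}(ii), both sequences converge to solutions with terminal value $X$. Uniqueness gives (R4).

Next, let $(A,g)$ be any generator as in (ii). By the observation after Proposition~\ref{prop:paths}, $\Phi_{\cdot,T}(x,c)$ is a solution for $x$. Suppose that $(a,b]$ is not regular along $h$, so that $p:=p(a)\leq b$. Consider the liability $\one_{\{\tau<p\}}$ on $[h]_s$, extended by zero, and take $N=1$. Along $h$, the post-jump values of the solution equal one on $(s,p)$, and so do those of all iterates $Y_k$. Then~\eqref{eq:Psi} gives $m_1((t,p))=1$ for $t\in[a,p)$, so $p$ is a reset point. Thus intervals without reset points are regular. Step 5 in the proof of Proposition~\ref{prop:generator} now applies to $(A,g)$ and yields~\eqref{eq:pole} and the converse.

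Finally, let the rule be sensitive. Then $\Phi_{t,T}(x,\cdot)$ is strictly increasing, so Lemma~\ref{lem:reset} excludes reset points. Suppose that, along some $h$, the function $g(u,\cdot)$ is discontinuous for all $u$ in a set of positive measure. By the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kechris}, there are $k\in\N$, a Borel set $S$ with $A(S)>0$, and a Borel function $r(\cdot)$ with $|r|\leq k$ such that
\begin{align*}
\og(u,r(u))-\ug(u,r(u))\geq1/k,\qquad u\in S.
\end{align*}
Put $y(t):=\int_{(t,T]}\og(u,r(u))A(\d u)$ and $x:=r+y$. Then $y$ is a solution for $x$, so $y=\Phi_{\cdot,T}(x,0)$. For $\varepsilon>0$, sensitivity gives $y_\varepsilon:=\Phi_{\cdot,T}(x,\varepsilon)>y$ on $[s,T]$. Hence
\begin{align*}
y_\varepsilon(s)-\varepsilon\leq\int_{(s,T]}\og(u,x-y_\varepsilon)A(\d u)\leq\int_{(s,T]}\ug(u,r(u))A(\d u)\leq y(s)-A(S)/k.
\end{align*}
For $\varepsilon<A(S)/k$ this is a contradiction.
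\end{proof}

No probability measure appears in Definition~\ref{def:rule}, but one is always present. Take the clock~\eqref{eq:clock}, and let $\mathbb{P}_t(\omega)$ be the law of the jump process that continues $\omega$ after time $t$ with hazard measure $A^h/d$ for each transition along each history $h$. This is the standard construction from hazard measures \cite{Jacobsen,CF}. There is no explosion, because each further jump has conditional probability at most $1/2$.

\begin{corollary}[Reference model]\label{cor:reference}
If $X=X'$ holds $\mathbb{P}_t(\omega)$-almost surely, then $\cE_t[X](\omega)=\cE_t[X'](\omega)$.
\end{corollary}
\begin{proof}
Let $\mathcal{D}$ be the set of pairs $(t,h)$ with $t\geq s(h)$ and $\mathbb{P}_t(h)[X\neq X']=0$. Under $\mathbb{P}_t(h)$, the path $h$ itself has positive probability, and the time and target of the next jump have a strictly positive density with respect to $A^h$ on $(t,T]$ and counting measure. So $(t,h)\in\mathcal{D}$ implies that $X(h)=X'(h)$ and that $(u,h^{u,j})\in\mathcal{D}$ for $A^h$-almost all $u>t$ and all $j\neq i$. By induction, the iterates of Proposition~\ref{prop:existence} for $X$ and $X'$, with a common $N$, agree on $\mathcal{D}$. So do their limits.
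\end{proof}

\begin{remark}
Time consistency is essential here. The solution of Maharam's problem in \cite{Talagrand} provides a continuous submeasure on the Cantor set that is not absolutely continuous with respect to any measure. After normalization and transfer to $\Omega$ by a Borel isomorphism, its Choquet integral is monotone, cash additive, and continuous in the sense of (R4). Yet no probability measure dominates it.
\end{remark}

\section{Comparison theorems}\label{sec:comparison}

Let $\cE$ and $\cE'$ be reserving rules with generators $(A,g)$ and $(A',g')$ as in Theorem~\ref{thm:main}(ii). The clocks may be mutually singular.

\begin{theorem}[Safe-side theorem]\label{thm:comparison}\leavevmode
\begin{itemize}
\item[(a)] \textbf{All contracts:} We have $\cE_t[X]\leq\cE'_t[X]$ for all $t$ and $X$ if and only if, along every history,
\begin{align}\label{eq:order}
\int_I\og(u,r)A(\d u)\leq\int_I\og'(u,r)A'(\d u)
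\end{align}
for all vectors $r$ and all intervals $I=(a,b]$ that are regular for both generators. In this case the two rules have the same reset points.
\item[(b)] \textbf{One contract:} Let $X\in\B$, and let $R$ denote the sums at risk of $\cE[X]$. Suppose that every reset point of $\cE$ is a reset point of $\cE'$, and that~\eqref{eq:order} holds with $R(u)$ in place of $r$. Then $\cE_t[X]\leq\cE'_t[X]$ for all $t$.
\end{itemize}
\end{theorem}

\begin{remark}
Applied in both directions, (a) shows that a rule determines the measures $\og(u,r)A(\d u)$ away from its reset points, and conversely. The correspondence of Theorem~\ref{thm:main} is one-to-one in this sense. For linear rules, (b) is the sum-at-risk criterion of \cite[Section~8]{CF} for bounded contracts and equal interest rates. The assumption made there, that the difference of the rates has finite variation, is replaced by an inclusion between the sets of reset points.
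\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
In (b), every interval that is regular for $(A',g')$ is regular for $(A,g)$, by Theorem~\ref{thm:main}. So $\cE[X]$ is a subsolution for $(A',g')$, and the comparison principle applies.

For (a), assume~\eqref{eq:order}. Suppose that an interval $(a,b]$ is regular for $(A',g')$ and contains a first reset point $p$ of $\cE$. Then~\eqref{eq:pole} and~\eqref{eq:order} give $\int_{(a,p)}\og'(u,1)A'(\d u)=\infty$, which is impossible. Since every reset point of $\cE$ that is not one of $\cE'$ would lie in such an interval, the reset points of $\cE$ are among those of $\cE'$. To justify this, note that reset points of $\cE'$ cannot accumulate from the left at a point that is not itself a reset point, by Lemma~\ref{lem:reset}.

Let $\alpha$ and $\alpha'$ be the densities of $A$ and $A'$ with respect to $A+A'$. On an interval that is regular for both generators, \eqref{eq:order} gives $\alpha(u)\og(u,r)\leq\alpha'(u)\og'(u,r)$ for almost all $u$ and all rational $r$. The upper envelopes are continuous along decreasing sequences, so the inequality extends to all $r$. Hence (b) applies to every $X$.

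Conversely, assume $\cE\leq\cE'$, and let $(a,b]$ be regular for both generators. We use a contract whose sum at risk under $\cE$ is constantly $r$. On $[a,b]$, put
\begin{align*}
y(t):=\int_{(t,b]}\og(u,r)A(\d u),\qquad x:=r+y.
\end{align*}
By Lemma~\ref{lem:scalar}(i), $y=\Phi_{\cdot,b}(x,0)\leq\Phi'_{\cdot,b}(x,0)=:y'$. Therefore
\begin{align*}
y(a)\leq y'(a)\leq\int_{(a,b]}\og'(u,x-y')A'(\d u)\leq\int_{(a,b]}\og'(u,r)A'(\d u),
\end{align*}
which is~\eqref{eq:order}. Finally, $m_1\leq m_1'$ and $m_{-1}\leq m_{-1}'$. By Lemma~\ref{lem:reset}, the first inequality makes every reset point of $\cE$ a reset point of $\cE'$, and the second gives the converse.
\end{proof}

A linear rule is, by (R4), integration against probability kernels. The last result shows that all such rules come from transition rates, and that every coherent rule is a worst case over path-dependent rates. For a given reference measure, the structure of coherent time-consistent valuations is studied in \cite{Delbaen}.

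\begin{corollary}[Coherent rules]
Let every $\cE_t$ be subadditive and positively homogeneous, and let $(A,g)$ be given by~\eqref{eq:clock}--\eqref{eq:g}. Then
\begin{align*}
g^h(u,r)=\max_{\lambda\in K^h(u)}\lambda\cdot r
\end{align*}
for compact convex sets $K^h(u)$ of non-negative vectors. For every measurable selection $\lambda$ of $K$, the rates $\lambda^j(u)A(\d u)$ generate a linear rule $\mathbb{E}^\lambda$, and
\begin{align*}
\cE_t[X]=\max_\lambda\mathbb{E}^\lambda_t[X].
\end{align*}
For each $X$, one selection attains the maximum at all times and on all paths. If $\cE$ is linear, then $\cE=\mathbb{E}^\lambda$ for every selection.
\end{corollary}
\begin{proof}
By~\eqref{eq:g}, the finite non-decreasing function $g(u,\cdot)$ is sublinear. It is thus the support function of its subdifferential $K(u)$ at zero, which consists of non-negative vectors. A selection satisfies $-g(u,-1)\leq\sum_j\lambda^j(u)\leq g(u,1)$. So $(A,\lambda\cdot r)$ is a generator, and by~\eqref{eq:pole} it has the same regular intervals as $(A,g)$. Each of its solutions is a subsolution for $(A,g)$. The difference of two solutions with the same terminal value is a solution with terminal value zero, and it is therefore at most $\cE[0]=0$. Hence the linear generator is well-posed, and $\mathbb{E}^\lambda\leq\cE$. If $\cE$ is linear, applying this to $\pm X$ gives equality.

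Given $X$ with sums at risk $R$, let $\lambda(u)$ be the subgradient of $g(u,\cdot)$ at $R(u)$ with the least Euclidean norm. It is measurable, being the limit of the gradients of the Moreau--Yosida regularizations. It lies in $K(u)$ and satisfies $\lambda(u)\cdot R(u)=g(u,R(u))$. So $\cE[X]$ solves the linear equation and equals $\mathbb{E}^\lambda[X]$.
\end{proof}

\end{document}
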